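\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Regularization of Local CR-Automorphisms\\[0.2cm] without Homogeneity}
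\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
{\bf Abstract:} Isaev and Kaup proved that the local CR-automorphisms of a generic real-analytic submanifold $M\subset\CC^N$ are birational and projectively regularizable if the complexified symmetry algebras of $M$ are finite-dimensional and contain the constant vector fields and the Euler field. We obtain the same conclusions under each of three hypotheses at a single point. The first is a weakening of theirs, the second requires no symmetry except one real weighted dilation, and the third requires no dilation. More generally, if $M$ is a minimal, holomorphically non-degenerate polynomial graph, we construct a generically finite polynomial map that turns all local CR-automorphisms into projective transformations. This covers all non-degenerate model surfaces, homogeneous or not. Finally, for every minimal, holomorphically non-degenerate real-algebraic $M$, all local CR-automorphisms become automorphisms of a smooth projective variety after an algebraic change of variables. Examples show that several natural strengthenings are false.
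\end{quotation}

\section{Introduction and Preliminaries}\label{intro}

Consider a quadric $\{\im w=h(z,z)\}$, where $h$ is a non-degenerate vector-valued Hermitian form. Its local CR-automorphisms are birational (see \cite{Ka}, \cite{Tu}). Isaev and Kaup \cite{IK} showed that they become projective transformations once the ambient space is suitably embedded in a projective variety, and they proved this for a large class of CR-manifolds. Their argument uses two kinds of infinitesimal symmetries: translations and a dilation. In this paper we study what remains true when one or both are absent.

Throughout, $E=\CC^N$ has coordinates $Z$, and $M\subset E$ is a connected, locally closed, generic real-analytic submanifold of CR-dimension $n$ and codimension $d$. Local CR-automorphisms are assumed real-analytic and are identified with their holomorphic extensions. We write $\hol(M)$ for the real Lie algebra of infinitesimal CR-automorphisms, and $\hol(M,a)$ for the algebra of their germs at $a$. For a birational map $g$ of $E$, the set of its regular points is $\reg(g)$. As in \cite{IK}, the group $\Bir(M)$ is generated by the birational maps of $E$ that are regular on some non-empty open subset of $M$ and send it into $M$.

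We are interested in the following three statements.
\begin{itemize}
\item[(I)] For each $b\in M$ the algebra $\hol(M,b)$ consists of polynomial vector fields and equals $\hol(M)$.
\item[(II)] Each local CR-automorphism of $M$ extends to a birational map $g=p/q$, where $p:E\to E$ and $q:E\to\CC$ are polynomial and $\reg(g)=\{q\ne0\}$.
\item[(III)] $\Bir(M)$ is \emph{projectively regularizable}. That is, there are an algebraic isomorphism $\varphi$ of $E$ onto a Zariski open subset of a variety $X\subset\CC\PP^L$ and a homomorphism $\tau:\Bir(M)\to\PGL_{L+1}(\CC)$ with $\varphi\circ g=\tau(g)\circ\varphi$ on $\reg(g)$.
\end{itemize}
The main theorem of \cite{IK} gives (I)--(III) under \emph{Property} (P): all algebras $\hol(M,b)$ are finite-dimensional, and $\hol(M)+i\hol(M)$ contains every constant vector field as well as $\sum Z_j\partial_j$, where $\partial_j=\partial/\partial Z_j$. (There $q$ is matrix-valued, which by Cramer's rule makes no difference.)

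We use the terminology of \cite{BER2}. In particular, $M$ is \emph{real-algebraic} if it lies in a real algebraic set of the same dimension. It is \emph{finitely non-degenerate} at $a$ if the holomorphic gradients of its defining functions, together with their repeated derivatives along CR vector fields, span $E^*$ at $a$. Finite non-degeneracy at some point is equivalent to holomorphic non-degeneracy. If $M$ is minimal at some point, it is also equivalent to the finite-dimensionality of all $\hol(M,b)$; see \cite[Proposition 1.3.1]{BER1} and \cite[\S12.5]{BER2}. A \emph{weighted Euler field centred at $a$} is a vector field of the form
$$
\eta=\sum\mu_jZ_j\partial_j,\qquad \mu_j>0,
$$
in some affine coordinates vanishing at $a$.

Here is our extension of the theorem of Isaev and Kaup.

\begin{theorem}\label{main}
Suppose that $\dim\hol(M,b)<\infty$ for all $b\in M$. Fix one point $a\in M$, put $\fl:=\hol(M,a)+i\hol(M,a)$, and assume one of the following:
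\begin{itemize}
\item[(A)] $\fl$ contains a weighted Euler field centred at $a$, and the values at $a$ of the elements of $\fl$ span $E$;
\item[(B)] $\hol(M,a)$ contains a weighted Euler field centred at $a$, and $M$ is minimal and finitely non-degenerate at $a$;
\item[(C)] $\fl$ contains all constant vector fields, and $M$ is real-algebraic and minimal at $a$.
\end{itemize}
Then {\rm(I)}, {\rm(II)} and {\rm(III)} hold.
\end{theorem}

Property (P) implies (A), with all weights equal to $1$. Case (B) assumes no transitivity, and case (C) assumes no dilation. It is natural to hope that (A) and (B) can be merged, so that an Euler field in $\fl$ centred at a minimal, finitely non-degenerate point would suffice. This is false, even for the standard Euler field and real-algebraic $M$ (Example \ref{exeuler}). Finite non-degeneracy cannot be omitted from (B), nor algebraicity from (C) (Examples \ref{exdeg} and \ref{extube}).

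Case (B) comes from a theorem in which no symmetry is assumed at all.

\begin{definition}
We call $M$ \emph{polynomial} if, in some affine coordinates $Z=(z,w)\in\CC^n\times\CC^d$, it satisfies an equation
\begin{equation}\label{graph}
\bar w=\Theta(\bar z,Z)=\sum_\beta\Theta_\beta(Z)\,\bar z^{\beta}
\end{equation}
with a polynomial map $\Theta$. The \emph{Segre map} $\lambda=(\lambda_1,\dots,\lambda_r)$ is the polynomial map formed by the components of all the $\Theta_\beta$.
\end{definition}

All rigid manifolds $\im w=P(z,\bar z)$ with polynomial $P$ are polynomial. So are all weighted homogeneous manifolds, in particular the model surfaces of \cite{Be1}, \cite{Be2}. A polynomial manifold is finitely non-degenerate at $a$ exactly when $\lambda$ has rank $N$ at $a$.

\begin{theorem}\label{poly}
Let $M$ be polynomial, holomorphically non-degenerate, and minimal at some point. Then the field $\CC(\lambda)$ contains linearly independent polynomials $v_0=1,v_1,\dots,v_L$, whose span contains all $\lambda_j$, with the following property. For $\varphi:=[v_0:\dots:v_L]$, every local CR-automorphism $g$ of $M$ satisfies
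\begin{equation}\label{equiv}
\varphi\circ g=\tau(g)\circ\varphi
\end{equation}
with a unique $\tau(g)\in\PGL_{L+1}(\CC)$. Moreover:
\begin{itemize}
\item[(i)] all algebras $\hol(M,b)$ consist of rational vector fields;
\item[(ii)] if $\lambda$ is generically injective, then the local CR-automorphisms are birational maps of bounded degree;
\item[(iii)] if the $\lambda_j$ generate the algebra $\CC[Z]$, then {\rm(I)--(III)} hold;
\item[(iv)] if $M$ is the whole solution set of \eqref{graph}, then the maps $\tau(g)$ form a real algebraic subgroup of $\PGL_{L+1}(\CC)$.
\end{itemize}
\end{theorem}

Thus local CR-automorphisms of a polynomial manifold can fail to be birational only because distinct points may have the same Segre variety. The two theorems also apply to maps between different manifolds.

\begin{corollary}
Let $M,M'\subset E$ be holomorphically non-degenerate and minimal at some point. Suppose that both are polynomial with generically injective Segre maps, or that both are real-algebraic tubes. Then every real-analytic CR-isomorphism $g$ between domains in $M$ and $M'$ is birational.
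\end{corollary}

Indeed, Theorem \ref{poly}(ii) or Theorem \ref{main}(C) applies to the local CR-automorphism $(Z,Z')\mapsto(g^{-1}(Z'),g(Z))$ of $M\times M'$.

Our last theorem places no condition on the symmetries of $M$ or on the form of its algebraic equations.

\begin{theorem}\label{alg}
Let $M$ be real-algebraic, holomorphically non-degenerate, and minimal at some point.
\begin{itemize}
\item[(i)] There are a smooth projective variety $X$ of dimension $N$, a dense open set $M^*\subset M$, and germs of algebraic biholomorphic maps $\varphi_b:(E,b)\to X$, $b\in M^*$, with the following property. If a local CR-automorphism $g$ takes $b\in M^*$ to $c\in M^*$, then $\varphi_c\circ g\circ\varphi_b^{-1}$ extends to a biregular automorphism of $X$. The $\varphi_b$ are branches of one algebraic correspondence, and the automorphisms obtained lie in finitely many components of $\Aut(X)$.
\item[(ii)] There is a birational map from $E$ to a smooth variety in a projective space that conjugates $\Bir(M)$ to a group of projective transformations.
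\end{itemize}
\end{theorem}

In (i) one cannot require the automorphisms to be projective (Example \ref{exell}). In (ii) one cannot require the birational map to be an embedding of $E$ (Example \ref{exdeg}). We do not obtain a necessary and sufficient condition for (I)--(III).

\begin{remark}
The closest earlier results are the following. Beloshapka \cite{Be1} proved that the automorphisms of a \emph{holomorphically homogeneous} non-degenerate model surface are birational of bounded degree. He showed by the example $\im w=|z|^4$ that homogeneity cannot simply be dropped, and asked for a construction, more general than that of \cite{HZ}, that covers the groups of model surfaces. Theorem \ref{poly} provides one for all non-degenerate model surfaces. Our proof of birationality in case (A) is the method of \cite{Ka}, \cite{Tu}, \cite{IK}, \cite{Be1}, and that case is only a modest extension of these papers.

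The use of Segre varieties to prove rationality and to linearize maps goes back to Webster \cite{W}, who treated hypersurfaces. Huckleberry and Zaitsev \cite{HZ} regularized groups of automorphisms that are assumed to extend birationally. Gaussier and Merker \cite{GM} showed that near a minimal, finitely non-degenerate point of a real-algebraic manifold the automorphisms close to the identity form a local algebraic group. We rely on the algebraicity theorem and the Segre sets of Baouendi, Ebenfelt and Rothschild \cite{BER1}. The main new steps are the proof of Theorem \ref{poly} in arbitrary codimension, and the use of a theorem of Schlichting to make all local automorphisms single-valued at once in Theorem \ref{alg}.
\end{remark}

\section{Denominators and Projective Regularization}\label{denom}

In this section $\lambda=(\lambda_1,\dots,\lambda_r)$ is any polynomial map on $E$ of generic rank $N$, and $\Gamma$ is a group acting on $K:=\CC(\lambda)$ by automorphisms over $\CC$. A \emph{system of denominators} is a family of non-zero elements $q_\gamma\in K$, $\gamma\in\Gamma$, such that
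\begin{itemize}
\item[(a)] $q_{\gamma\sigma}\in\CC^*\,q_\gamma\,\gamma(q_\sigma)$ for all $\gamma,\sigma\in\Gamma$;
\item[(b)] all $q_\gamma$ and $q_\gamma\,\gamma(\lambda_j)$ are polynomials in $Z$, of degree bounded independently of $\gamma$.
\end{itemize}
We say that $\gamma$ \emph{induces} a local biholomorphic map $g$ if $f\circ g=\gamma(f)$ for all $f\in K$.

\begin{proposition}\label{regul}
Suppose that a system of denominators exists and that every local CR-automorphism of $M$ is induced by an element of $\Gamma$. Then there is a map $\varphi$ as in Theorem \ref{poly} for which \eqref{equiv} and statements {\rm(i)--(iii)} of that theorem hold.
\end{proposition}

\begin{proof}
Let $V\subset K$ be the span of all $q_\sigma$ and $q_\sigma\sigma(\lambda_j)$. It is finite-dimensional by (b). By (a), $q_{\rm id}$ is constant, so $V$ contains $1$ and the $\lambda_j$. Again by (a), the injective linear map $f\mapsto q_\gamma\gamma(f)$ preserves $V$. For a basis $v=(v_0,\dots,v_L)$ of $V$ with $v_0=1$ we therefore have
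\begin{equation}\label{matrix}
q_\gamma\,\gamma(v)=T_\gamma v
\end{equation}
with an invertible matrix $T_\gamma$. This gives \eqref{equiv}. The Zariski closure $X$ of $\varphi(E)$ is irreducible and lies in no hyperplane, so $\tau(g)$ is unique.

If $\lambda$ is generically injective, then $K=\CC(Z)$. Each $\gamma$ then induces a birational map, whose degree is bounded by (b). This proves (ii).

Let $\xi\in\hol(M,b)$ have local flow $g_t$. Choose $L+2$ points near $b$ whose images under $\varphi$ are in general position. Evaluating \eqref{equiv} at these points shows that $\tau(g_t)$ depends smoothly on $t$. Differentiating at $t=0$, we find that $\xi$ is $\varphi$-related to a holomorphic vector field on $\CC\PP^L$. Hence all $\xi(v_j)$ are polynomials. Since $v$ has generic rank $N$, the field $\xi$ is rational. This proves (i).

Now suppose that the $\lambda_j$ generate $\CC[Z]$. Then $\xi$ is polynomial, and by analyticity it is tangent to all of $M$. So (I) holds. The map $\varphi$ is an isomorphism of $E$ onto the part of $X$ where the zeroth coordinate does not vanish. If $\gamma$ induces $g$, then $g=p/q_\gamma^s$ for a polynomial map $p$ and some $s\geq1$. If $g$ is regular at $Z$, then $[T_\gamma v(Z)]=\varphi(g(Z))$ by continuity, so the zeroth entry $q_\gamma(Z)$ of $T_\gamma v(Z)$ is non-zero. This proves (II).

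Finally, each generator of $\Bir(M)$ is a local CR-automorphism near some point of $M$. Hence all elements of $\Bir(M)$ are induced by $\Gamma$ and satisfy \eqref{equiv}. By uniqueness $\tau$ is a homomorphism, and (III) follows.
\end{proof}

\section{The Complexification of a Real-Algebraic Manifold}\label{compl}

In this section $M$ satisfies the assumptions of Theorem \ref{alg}. Let $\cM$ be the Zariski closure of $\{(Z,\bar Z):Z\in M\}$ in $E\times E$, with coordinates $(Z,\zeta)$. It is irreducible of dimension $2n+d$, and every non-empty open subset of $M$ is Zariski dense in it. A \emph{chain} of length $s$ is a sequence $x_0,\dots,x_s$ in $\cM$ whose steps alternately preserve $Z$ and $\zeta$, the last step preserving $\zeta$. We need two results of \cite{BER1} (Theorems 1, 3 and 2.2.1).

\begin{itemize}
\item[(F1)] Every local CR-automorphism of $M$ is algebraic.
\item[(F2)] Let $M$ be minimal at $b$. Consider the chains of length $d+1$ that start at $(b,\bar b)$ and stay near this point in the local complexification of $M$. The map sending such a chain to the $Z$-component of its endpoint has generic rank $N$.
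\end{itemize}

Let $k:=\CC(\cM)$, with subfields $k_1:=\CC(Z)$ and $k_2:=\CC(\zeta)$. Fix an algebraic closure $\Omega$ of $k$, and let $\Omega_j$ be the algebraic closure of $k_j$ in $\Omega$. Near a general point $(b,\bar b)$, a branch of an element of $\Omega_1$ depends only on $Z$, and a branch of an element of $\Omega_2$ depends only on $\zeta$. A branch of an element of both fields is constant along chains, so (F2) gives
\begin{equation}\label{inter}
\Omega_1\cap\Omega_2=\CC.
\end{equation}
Define
$$
\Gamma:=\{\gamma\in\Aut(\Omega/\CC):\gamma\Omega_1=\Omega_1,\ \gamma\Omega_2=\Omega_2\},\qquad U:=\Gal(\Omega/k)\subset\Gamma .
$$
The group $\Gamma$ lets us compose local automorphisms whose domains do not match. For $b\in M$, let $\cN_b$ be the field of meromorphic germs at $(b,\bar b)$, on the local complexification of $M$, that are algebraic over $k$. A bar over a holomorphic map means conjugation of its coefficients.

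\begin{proposition}\label{lift}
Let $g$ be a local CR-automorphism with $g(b)=c$, and let $\iota_b:\cN_b\to\Omega$ and $\iota_c:\cN_c\to\Omega$ be embeddings over $k$. Then there is $\gamma\in\Gamma$ with
\begin{equation}\label{lifteq}
\gamma\circ\iota_c=\iota_b\circ(g,\bar g)^*.
\end{equation}
In particular, if $f$ and $\gamma(f)$ lie in $k_1$, then $f\circ g=\gamma(f)$.
\end{proposition}

\begin{proof}
By (F1), the pull-back $(g,\bar g)^*$ is an isomorphism $\cN_c\to\cN_b$. Since $\Omega$ is an algebraic closure of both $\iota_c\cN_c$ and $\iota_b\cN_b$, there is an automorphism $\gamma$ of $\Omega$ satisfying \eqref{lifteq}. The components of $\gamma Z=\iota_b(g(Z))$ are $N$ algebraically independent elements of $\Omega_1$. Hence $\gamma\Omega_1=\Omega_1$, and likewise $\gamma\Omega_2=\Omega_2$.
\end{proof}

\section{Proof of Theorems \ref{poly} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{poly}]
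We keep the notation of Section \ref{compl} and write $\zeta=(\chi,\omega)\in\CC^n\times\CC^d$. The variety $\cM$ is the graph $\omega=\Theta(\chi,Z)$. By its symmetry under conjugation, it is also the graph $w=\bar\Theta(z,\zeta)$. Its coordinate ring is therefore a polynomial ring in two ways:
$$
A=\CC[Z][\chi]=\CC[\zeta][z].
$$
The $\chi_j$ are algebraically independent over $\Omega_1$, and the $z_j$ are algebraically independent over $\Omega_2$. Put $K:=\CC(\lambda(Z))$ and $K':=\CC(\bar\lambda(\zeta))$. Holomorphic non-degeneracy means that $\nu:=[k_1:K]$ is finite. We shall show that $\Gamma$ preserves $K$ and has a system of denominators.

\medskip
\noindent\emph{Step 1. An element $\gamma\in\Gamma$ fixes $K$ pointwise if and only if it fixes $K'$ pointwise.}

Suppose that $\gamma$ fixes $K'$. Applying $\gamma$ to $w=\bar\Theta(z,\zeta)$ gives $\gamma w=\bar\Theta(\gamma z,\zeta)$. So $(\gamma Z,\zeta)$ satisfies the equations of $\cM$, and
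$$
\Theta(\chi,\gamma Z)=\omega=\Theta(\chi,Z).
$$
Both sides are polynomials in $\chi$ over $\Omega_1$. Comparing coefficients gives $\gamma\lambda=\lambda$. The converse is symmetric.

\medskip
\noindent\emph{Step 2. We have $\gamma K=K$ for all $\gamma\in\Gamma$.}

Apply Step 1 to $\gamma^{-1}u\gamma$ with $u\in U$. It shows that $\gamma K$ and $\gamma K'$ have the same pointwise stabilizer in $U$, so $k\cdot\gamma K=k\cdot\gamma K'$. In terms of the finite extensions $F_1:=k_1\cdot\gamma K$ of $k_1$ and $F_2:=k_2\cdot\gamma K'$ of $k_2$, this reads
$$
F_1(\chi)=F_2(z).
$$
Let $Y_j\to E$ be the normalization of $E$ in $F_j$. Let $b_j$ be a square-free equation of its branch divisor, with $b_j=1$ if that divisor is empty. The normalization of $\cM$ in $F_1(\chi)=F_2(z)$ is both $Y_1\times\CC^n$ and $Y_2\times\CC^n$. Hence $b_1(Z)$ and $b_2(\zeta)$ are square-free equations in $A$ of the same branch divisor, and they differ by a constant factor. By \eqref{inter} both are constant.

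Thus $Y_j\to E$ is unramified outside a subvariety of codimension at least two. The complement of such a subvariety in $E$ is simply connected, so $F_j=k_j$. We have shown that $\gamma K\subset k_1$ and $\gamma K'\subset k_2$.

Now let $U':=\Gal(\Omega/K(\chi))$, which contains $U$. The field $K(\chi)$ contains $\omega$, and hence $k_2$. Also, $\Omega_1$ is the algebraic closure of $K$. Therefore $U'\subset\Gamma$. Every $u\in U'$ fixes $\gamma K'\subset k_2$ pointwise, so by Step 1 it fixes $\gamma K$ pointwise. Hence $\gamma K\subset K(\chi)\cap\Omega_1=K$. The same holds for $\gamma^{-1}$, which proves the claim.

\medskip
\noindent\emph{Step 3. The Jacobian along the Segre varieties.}

Let $D_1,\dots,D_n$ be the derivations of $\Omega$ over $\Omega_1$ with $D_j\chi_i=\delta_{ij}$. Let $R_s$ be the set of elements of $\Omega$ that can be written as polynomials of degree at most $s$ in $\lambda$ with coefficients in $\Omega_2$. Then $R_s$ lies in $\Omega_2[z]$, and its elements have bounded degree in $z$. For $f\in\Omega_2$ we have
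$$
D_jf=\frac{\partial f}{\partial\chi_j}+\sum_l\frac{\partial\Theta_l}{\partial\chi_j}(\chi,Z)\,\frac{\partial f}{\partial\omega_l}\in R_1 .
$$
Since $D_j\lambda=0$, it follows that $D_jR_s\subset R_{s+1}$. Define
$$
\Delta_\gamma:=\det\big(D_j(\gamma\chi_i)\big)\in R_n .
$$
The derivations $D_i^\gamma:=\gamma D_i\gamma^{-1}$ vanish on $\Omega_1$ and are dual to $\gamma\chi$, so $D_j=\sum_iD_j(\gamma\chi_i)D_i^\gamma$. This gives $\Delta_\gamma\ne0$ and
\begin{equation}\label{cocycle}
\Delta_{\gamma\sigma}=\Delta_\gamma\,\gamma(\Delta_\sigma),\qquad \Delta_\gamma^{-1}=\gamma(\Delta_{\gamma^{-1}}).
\end{equation}
By Cramer's rule, $D_i^\gamma=\Delta_\gamma^{-1}\sum_ja_{ij}D_j$ with $a_{ij}\in R_{n-1}$. Hence $D_i^\gamma$ maps $\Delta_\gamma^{-2s}R_{2ns}$ into $\Delta_\gamma^{-2(s+1)}R_{2n(s+1)}$.

Let $\kappa\ge1$ bound the degree of $\Theta$ in $\chi$. By Taylor's formula, each $\lambda_j$ is a $\CC[\chi]$-linear combination of the components of $D^\beta\omega=\partial_\chi^\beta\Theta(\chi,Z)$, $|\beta|\le\kappa$. Applying $\gamma$, and noting that $\gamma\chi$ and $\gamma\omega$ have components in $R_0$, we obtain
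\begin{equation}\label{reflect}
\Delta_\gamma^{2\kappa}\,\gamma(\lambda_j)\in R_{2n\kappa}.
\end{equation}

\medskip
\noindent\emph{Step 4. We have $\Delta_\gamma\in\Omega_2^*\,P_\gamma$ for a polynomial $P_\gamma\in\CC[Z]$ with $P_\gamma^\nu\in K$.}

First suppose that $\sigma\in\Gamma$ fixes $K$ pointwise. Then $\sigma R_n=R_n$, so by \eqref{cocycle} the element $\Delta_\sigma$ is a unit of $\Omega_2[z]$. Thus $\Delta_\sigma\in\Omega_2^*$.

For arbitrary $\gamma\in\Gamma$ and $u\in U'$, the element $\sigma:=\gamma^{-1}u\gamma$ fixes $K$ pointwise by Step 2. Also $\Delta_u=1$, since $u$ fixes $\chi$. Applying \eqref{cocycle} to $u\gamma=\gamma\sigma$ yields
\begin{equation}\label{semi}
u(\Delta_\gamma)\in\Omega_2^*\,\Delta_\gamma\qquad(u\in U').
\end{equation}
The group $U$ fixes $z$ and acts on the coefficients of $\Omega_2[z]$, with invariants $k\cap\Omega_2[z]=k_2[z]$. Divide $\Delta_\gamma$ by one of its non-zero coefficients. By \eqref{semi} the quotient is $U$-invariant. Clearing denominators, we get $\Delta_\gamma\in\Omega_2^*P_\gamma$ with a primitive polynomial $P_\gamma\in\CC[\zeta][z]$.

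Choose a common denominator $e\in\CC[Z]$ of the rational functions $\gamma(\lambda_j)$. By \eqref{cocycle}, $\Delta_\gamma^{-1}$ is a polynomial of degree at most $n$ in $\gamma\lambda$ over $\Omega_2$. Hence $e^n/P_\gamma\in k\cap\Omega_2[z]=k_2[z]$. By Gauss's lemma, $P_\gamma$ divides $e^n$ in $A$. Since $A=\CC[Z][\chi]$, it follows that $P_\gamma\in\CC[Z]$.

By \eqref{semi} and \eqref{inter}, $u(P_\gamma)\in\CC^*P_\gamma$ for all $u\in U'$. The group $U'$ restricts onto $\Gal(\Omega_1/K)$. So the norm of $P_\gamma$ from $k_1$ to $K$ is a non-zero constant multiple of $P_\gamma^\nu$, and $P_\gamma^\nu\in K$.

\medskip
\noindent\emph{Step 5. The elements $q_\gamma:=P_\gamma^{2\kappa\nu}\in K$ form a system of denominators.}

By \eqref{cocycle}, the quotient $q_{\gamma\sigma}/(q_\gamma\gamma(q_\sigma))$ lies in $\Omega_1\cap\Omega_2=\CC$. This is condition (a).

Let $f$ be $q_\gamma$ or $q_\gamma\gamma(\lambda_j)$. By \eqref{reflect}, $f\in k_1\cap R_{2n\kappa\nu}$. So $f$ lies in $k_2[z]$, and its degree in $z$ is at most some $\ell$ independent of $\gamma$. Write $f=f_1/f_2$ with coprime $f_1,f_2\in\CC[Z]$. They remain coprime in $A$, so $f_2$ divides a non-zero element of $\CC[\zeta]$ in $A$. Hence $f_2\in\CC[\zeta]\cap\CC[Z]=\CC$. Thus $f$ belongs to
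$$
W:=\{f\in\CC[Z]:\ \deg_zf(z,\bar\Theta(z,\zeta))\le\ell\}.
$$

For condition (b) it remains to show that $\dim W<\infty$. Regard a non-zero $f\in W$ as a function on $\cM$. Its orders of vanishing at two points with the same $Z$-component are equal. To compare points with the same $\zeta$-component $\zeta_0$, expand $f$ in powers of $\zeta-\zeta_0$, and let $s$ be the lowest degree that occurs. The coefficients have degree at most $\ell$ in $z$, so at every point with $\zeta=\zeta_0$ the order of $f$ lies between $s$ and $s+\ell$.

Consequently, the order of $f$ changes by at most $\ell$ at each step of a chain. Let $b$ be a minimal point. If $f$ vanished at $b$ to order greater than $(d+1)\ell$, it would vanish at the endpoints of all chains in (F2), and so would be zero. Hence $W$ embeds in the space of $(d+1)\ell$-jets at $b$, and (b) holds.

\medskip
\noindent\emph{Step 6. Conclusion.}

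By Proposition \ref{lift} and Step 2, every local CR-automorphism is induced by an element of $\Gamma$. Proposition \ref{regul} now gives everything except (iv).

Let $S$ be the Zariski closure of $(\varphi\times\bar\varphi)(\cM)$ in $\CC\PP^L\times\CC\PP^L$. Let $G$ be the real algebraic group of all $T\in\PGL_{L+1}(\CC)$ such that $T\times\bar T$ preserves $S$. It contains every $\tau(g)$, by Zariski density.

Conversely, let $T\in G$. Then $T$ preserves the closure $X$ of $\varphi(E)$. The map $\varphi$ is a covering over a Zariski open subset of $X$, and the image of $\cM$ contains a Zariski open subset of $S$. So near a general point of $M$ there is a local biholomorphic map $g$ with $\varphi\circ g=T\circ\varphi$ such that, for $b\in M$, the point $(g(b),\overline{g(b)})$ has the same image in $S$ as some point of $\cM$. The two equations of $\cM$ show that it is a union of fibres of $\lambda\times\bar\lambda$, and hence of $\varphi\times\bar\varphi$. Therefore $g(b)$ solves \eqref{graph}. Under the assumption of (iv), $g$ is thus a local CR-automorphism, and $T=\tau(g)$.
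\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $a=0$ and put $\fl_b:=\hol(M,b)+i\hol(M,b)$.

\medskip
\noindent\emph{Case} (B). The complex tangent space of $M$ at $0$ is invariant under $\eta$. Choose linear coordinates $(z,w)$ that diagonalize $\eta$ and in which this space is $\{w=0\}$. By the implicit function theorem, near $0$ the complexification of $M$ is a graph $\omega=\Theta(\chi,Z)$. Invariance under the real flow of $\eta$ forces each component of $\Theta$ to be weighted homogeneous. The weights are positive, so $\Theta$ is polynomial. By analyticity all of $M$ satisfies \eqref{graph}.

The $\lambda_j$ are weighted homogeneous, and their differentials at $0$ span $E^*$. So each coordinate $Z_i$ is a linear combination of the $\lambda_j$ plus a polynomial in coordinates of smaller weight. By induction on the weight, the $\lambda_j$ generate $\CC[Z]$. Now Theorem \ref{poly}(iii) applies.

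\medskip
In the other two cases we use Proposition \ref{regul} with $\lambda=Z$ and with the group of pull-backs by the elements of
$$
\Gamma_0:=\{g\in\Bir(E):g^*\fl=\fl\}.
$$
Put $J_g:=(\det g')^{-1}$. By the chain rule, every fixed power of $J_g$ satisfies condition (a). So it suffices to prove two things: all local CR-automorphisms lie in $\Gamma_0$, and for some $m$ the functions $J_g^m$ and $J_g^mg$, $g\in\Gamma_0$, are polynomial of bounded degree.

\medskip
\noindent\emph{Case} (A). The operator $\ad\eta$ multiplies $Z^\alpha\partial_j$ by its weight $\langle\mu,\alpha\rangle-\mu_j$, and only finitely many monomial fields have a given weight. Hence a finite-dimensional $\ad\eta$-invariant space of germs at $0$ is spanned by weighted homogeneous polynomial fields. This applies to $\fl$. Take an element of $\fl$ with value $\partial_j$ at $0$. Its component of weight $-\mu_j$ has the form
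$$
\xi_j=\partial_j+\sum_{\mu_i>\mu_j}c_{ij}(Z)\,\partial_i\in\fl,
$$
where $c_{ij}$ involves only coordinates of weight less than $\mu_i$.

The complex flows of the $\xi_j$ are polynomial automorphisms of $E$ that preserve $\fl$. Applying them in order of increasing weight, we obtain a composition $\Phi$ that takes $0$ to any given $b\in M$. Since $\hol(M,0)$ is polynomial, $\fl\subset\fl_b$. So the finite-dimensional algebra $\Phi^*\fl_b$ contains $\eta$ and is polynomial. Hence $\fl_b$ is polynomial, and $\fl_b=\fl$. It follows that every local CR-automorphism preserves $\fl$.

Let $C(Z)$ be the matrix with columns $\xi_j$. It is unipotent, and $\Psi(Z):=C(Z)^{-1}\eta(Z)$ is a polynomial automorphism of $E$, because $\Psi_i-\mu_iZ_i$ involves only coordinates of weight less than $\mu_i$. If a local biholomorphic map $g$ preserves $\fl$, then
$$
B:=(g')^{-1}\,(C\circ g),\qquad p:=(g')^{-1}\,(\eta\circ g)
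$$
are formed by the fields $g^*\xi_j,\,g^*\eta\in\fl$. So they are polynomial of bounded degree. We have $\det B=J_g$ and $g=\Psi^{-1}(B^{-1}p)$. The same applies to $g^{-1}$, so $g\in\Gamma_0$. We may take $m=\deg\Psi^{-1}$.

\medskip
\noindent\emph{Case} (C). If $\fl_b$ contains the constant fields, then each $\xi\in\fl_b$ is entire, since
$$
\xi(b+Z)=\Big(\exp\big(\textstyle\sum Z_j\ad\partial_j\big)\,\xi\Big)(b).
$$
Applying this first at $0$ and then at any $b\in M$ shows that $\fl_b=\fl$. So local CR-automorphisms preserve $\fl$, and they are algebraic by (F1).

Let $g$ be any algebraic local biholomorphic map that preserves $\fl$. The columns $g^*\partial_j$ of $B:=(g')^{-1}$ are entire and algebraic, hence polynomial. They lie in $\fl$, so their degrees are bounded. In particular $g'$ is rational. All branches of the algebraic function $g_j$ then have the same differential, so $g_j$ differs by a constant from their mean, which is rational. The same applies to $g^{-1}$, so $g\in\Gamma_0$.

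Both $J_g=\det B$ and $J_g\,g'=\adj B$ are polynomial. Along a polar divisor of $g_j$, the differential $dg_j$ has a pole of higher order than $g_j$. Hence $J_g\,g_j$ is polynomial. Define the degree of a rational function as the degree of its numerator minus that of its denominator. If $g_j$ has positive degree, then $\sum_iZ_i\partial_ig_j$ has the same degree. Therefore
$$
\deg(J_g\,g_j)\le\max(\deg J_g,\ 1+\deg\adj B),
$$
and we may take $m=1$.
\end{proof}

\section{Regularization of Real-Algebraic Manifolds}\label{algsec}

We return to the setting of Section \ref{compl} and prove Theorem \ref{alg}. The \emph{degree} of an algebraic function is the total degree of its minimal polynomial. We first need a uniform version of (F1) for the whole group $\Gamma$. Its proof is the standard iterated reflection of \cite{BER1}, \cite{Z}.

\begin{proposition}\label{bound}
There is a number $\delta$ such that, for all $\gamma\in\Gamma$, the components of $\gamma Z$ and $\gamma\zeta$ have degree at most $\delta$ as algebraic functions of $Z$ and $\zeta$, respectively.
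\end{proposition}

\begin{proof}
Call an algebraic holomorphic germ \emph{bounded} if its degree is bounded in terms of $M$ alone. By B\'ezout's theorem, boundedness is preserved by arithmetic operations, differentiation, inversion of maps, and composition with maps of full rank. It is also preserved by fixing the value of a variable: divide the minimal polynomial by the highest possible power of the corresponding linear factor, and restrict. Adding an increment to the inner map and then setting it to zero, we see that boundedness is preserved by arbitrary compositions. It is therefore also preserved by the implicit function theorem.

Split the coordinates suitably as $Z=(z,w)$ and $\zeta=(\chi,\omega)$. By \cite[Proposition 1.3.1]{BER1}, outside a proper subvariety $\Sigma$ the variety $\cM$ is locally a graph $\omega=\Theta(\chi,Z)$ for which $(\partial_\chi^\beta\Theta)_{|\beta|\le n}$ has rank $N$ in $Z$. We may assume that the same holds with $Z$ and $\zeta$ interchanged. The germs $\Theta$ are bounded.

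Fix $\gamma$. For a general $b\in M$, the manifold $M$ is minimal at $b$, and the finite extension $k(\gamma Z,\gamma\zeta)$ embeds over $k$ into $\cN_b$. For such $b$ the images of $\gamma Z$ and $\gamma\zeta$ are biholomorphic germs $g(Z)$ and $h(\zeta)$. The map $(g,h)$ preserves $\cM$, and both $x:=(b,\bar b)$ and $(g,h)(x)$ lie outside $\Sigma$.

Write $h=(h_1,h_2)$, and let $\Theta$ define $\cM$ near $(g,h)(x)$. On $\cM$ near $x$ we have $h_2(\zeta)=\Theta(h_1(\zeta),g(Z))$. For fixed $Z$, the map $\chi\mapsto h_1$ is locally invertible. Differentiate the identity in $\chi$ and use Cramer's rule. This expresses each $\partial_\chi^\beta\Theta(h_1(\zeta),g(Z))$, $|\beta|\le n$, as a bounded germ in $(Z,\zeta)$ and the jet $j^nh(\zeta)$. Solving $N$ of these equations for $g(Z)$, and differentiating in $Z$ with $\chi$ fixed, we get
$$
j^sg(Z)=\Phi_s\big(Z,\zeta,j^{s+n}h(\zeta)\big)\quad\text{on $\cM$},\qquad 0\le s\le(d+1)n,
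$$
with bounded germs $\Phi_s$. Symmetric identities express the jets of $h$ through those of $g$.

Parametrize the chains in (F2) by the $z$- and $\chi$-coordinates of their moving components, denoted collectively by $t$. The endpoint map $Z(t)$ is bounded. Applying the identities successively along the chain expresses $g(Z(t))$ as a bounded germ in $t$ and in a jet of $(g,h)$ at $x$. This jet is a constant, so $g(Z(t))$ is bounded. By (F2), the restriction of $Z(t)$ to a suitable affine subspace is locally invertible at some point. Hence $g$ is bounded, and by symmetry so is $h$.
\end{proof}

We use two published results.

\begin{itemize}
\item[(S)] (Schlichting \cite{S}; Bergman and Lenstra \cite{BL}.) If $U$ is a subgroup of a group $\Gamma$ and the indices $[U:U\cap\gamma U\gamma^{-1}]$, $\gamma\in\Gamma$, are bounded, then there is a normal subgroup $H\subset\Gamma$ such that $H\cap U$ has finite index in both $H$ and $U$.
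\item[(W)] (Weil \cite{We}; for this form see \cite{HZ}, \cite{C}.) Let $G$ be a group of birational transformations of an irreducible complex projective variety, with graphs of bounded degree. Then $G$ is birationally conjugate to a group of automorphisms of a smooth projective variety $X$ that lies in finitely many components of $\Aut(X)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{alg}]
By Proposition \ref{bound},
$$
[U:U\cap\gamma U\gamma^{-1}]=[k\cdot\gamma k:k]\le\delta^{2N}.
$$
Let $H$ be given by (S), and let $F$ be the fixed field of $H$ in $\Omega_1$. Since $H$ is normal, $F$ is $\Gamma$-invariant. Each element of $\Omega_1$ has a finite $U$-orbit, hence a finite $H$-orbit, and so is algebraic over $F$. Thus $F$ has transcendence degree $N$. Each element of $k\cdot F$ has at most $[U:H\cap U]$ conjugates over $k$, so $k\cdot F$ is a finite extension of $k$. Its subfield $F$ is therefore finitely generated, say $F=\CC(y)$ with $y=(y_1,\dots,y_s)$.

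Choose non-zero polynomials $P_i$ with $P_i(Z,y_i)=0$. Then $P_i(\gamma Z,\gamma y_i)=0$. Add to these equations the $N$ equations for $\gamma Z$ given by Proposition \ref{bound}. The resulting system has finitely many solutions over the generic point $Z$. So the variety with generic point $(Z,\gamma Z,y,\gamma y)$ is an irreducible component of its solution set, and has bounded degree by B\'ezout's theorem. The same is true of its projection, the variety with generic point $(y,\gamma y)$. Thus $\Gamma$ acts on the projective model of $F$ defined by $y$ with graphs of bounded degree.

By (W), there is a smooth projective variety $X$ with $\CC(X)=F$ such that each $\gamma$ acts on $F$ by $f\mapsto f\circ T_\gamma$, where the $T_\gamma$ lie in finitely many components of $\Aut(X)$.

Over a non-empty Zariski open subset of $\cM$, the extension $k\cdot F$ defines an unramified covering on which the rational map to $X$ is regular of rank $N$. Let $M^*$ consist of those $b\in M$ for which $(b,\bar b)$ lies in this subset. For $b\in M^*$ choose a sheet of the covering, that is, an embedding $\epsilon_b:k\cdot F\to\cN_b$ over $k$. Since $F\subset\Omega_1$, the germs in $\epsilon_b(F)$ depend only on $Z$. They define an algebraic biholomorphic germ $\varphi_b$ by $\epsilon_b(f)=f\circ\varphi_b$. All these germs are branches of the correspondence with generic point $(Z,y)$.

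Extend $\epsilon_b^{-1}$ to an embedding $\iota_b:\cN_b\to\Omega$. If $g(b)=c$ and $\gamma$ is given by Proposition \ref{lift}, then for all $f\in F$
$$
\iota_b(f\circ\varphi_c\circ g)=\gamma\big(\iota_c\epsilon_c(f)\big)=\gamma(f)=\iota_b(f\circ T_\gamma\circ\varphi_b).
$$
Hence $\varphi_c\circ g=T_\gamma\circ\varphi_b$, which proves (i).

For (ii), Proposition \ref{lift} shows that the action on $k_1$ of each generator of $\Bir(M)$ extends to an element of $\Gamma$. The same then holds for every element of $\Bir(M)$. So $\Bir(M)$ has bounded degree by Proposition \ref{bound}. Apply (W) to obtain a smooth projective model $X'$ of $E$. Since $X'$ is rational, its Picard group is discrete, and the class of a very ample line bundle has a finite orbit under $\Bir(M)$. The tensor product of the bundles in this orbit is very ample and has invariant class. Its complete linear system gives the required embedding.
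\end{proof}

\section{Examples}\label{examples}

We begin with a manifold to which (B) applies but Property (P) does not. The other examples show the limits of our theorems.

\begin{example}
The hypersurface $\im w=\re(z\bar z^3)$ in $\CC^2$ is weighted homogeneous and minimal. Its Segre map has components $w$, $z$, $z^3$, up to constant factors. So (B) holds at $0$. The Levi form vanishes where $\re z^2=0$, and every local flow preserves the singular locus $\{z=0\}$ of this set. Hence the values of $\fl$ at $0$ do not span $E$.
\end{example}

\begin{example}\label{exdeg}
The hypersurface $\im w=|z|^4$ satisfies (B) at $0$, except for finite non-degeneracy. For real $t$ it has the local automorphisms
$$
(z,w)\mapsto\Big(\frac z{\sqrt{1-tw}},\ \frac w{1-tw}\Big),
$$
which are not rational if $t\neq0$ (see \cite{Be1}). They become projective under $\varphi=[1:z^2:w]$, as in Theorem \ref{poly}.

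The model surface $\im w_1=|z_1|^2$, $\im w_2=|z_1z_2|^2$ has a generically injective Segre map, so all its local CR-automorphisms are birational. One of them is
$$
g(z,w)=\Big(z_1+1,\ \frac{z_1z_2}{z_1+1},\ w_1+2iz_1+i,\ w_2\Big).
$$
This map is regular on $\{z_1=0\}$ and is not injective there. So (III) fails.
\end{example}

\begin{example}\label{exeuler}
In $\CC^5$ with coordinates $(z_1,z_2,z_3,w_1,w_2)$, put
$$
x:=\re w_1,\qquad s:=z_2\,(1+\bar z_1z_2^2)^{-1/2}.
$$
Near $a=(0,0,0,1,0)$, let $M$ be the real-algebraic hypersurface
$$
\re w_2=x^{-1}\re(sz_3)+x^{1/2}|s|^2+x^{-5/2}|z_3|^2 .
$$
Its Levi form at $a$ is non-zero, so $M$ is minimal at $a$. Set $Z=a$ in the holomorphic gradient of the defining function and treat $\bar Z$ as an independent variable. Up to non-zero constants, the components of the gradient are
$$
x^{-1}\bar z_2^3\bar z_3,\quad x^{1/2}\bar z_2,\quad x^{-5/2}\bar z_3,\quad x^{-2}\bar z_2\bar z_3,\quad1 .
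$$
They are linearly independent on the Segre variety of $a$, on which $\bar z_1,\bar z_2,\bar z_3,\bar w_1$ are coordinates. So $M$ is finitely non-degenerate at $a$.

For complex $c$ near $1$, the equation of $M$ is preserved by
$$
(z,w)\mapsto(\bar c^{\,-2}z_1,\ cz_2,\ c^3\bar c^{\,4}z_3,\ |c|^4w).
$$
Differentiating in $c$ and in $\bar c$, we see that $\fl$ contains
$$
\xi_1=z_2\partial_{z_2}+3z_3\partial_{z_3}+2\textstyle\sum w_j\partial_{w_j},\qquad
\xi_2=-2z_1\partial_{z_1}+4z_3\partial_{z_3}+2\sum w_j\partial_{w_j}.
$$
It also contains $\partial_{w_1}$. Hence it contains $\xi_1-\xi_2/2-\partial_{w_1}$, which is the standard Euler field centred at $a$. However, for small real $t\ne0$ the map
$$
z_1\mapsto z_1+t,\qquad z_2\mapsto z_2\,(1-tz_2^2)^{-1/2},
$$
with the other coordinates fixed, preserves $s$. It is thus a local CR-automorphism of $M$ that is not rational. So the spanning condition cannot be replaced in (A) by minimality and finite non-degeneracy. Equivalently, $\hol(M,a)$ cannot be replaced by $\fl$ in (B).
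\end{example}

\begin{example}\label{extube}
The strictly pseudoconvex tube $\re w=\log\re z$ satisfies (C), except for algebraicity. It has the transcendental automorphism $(z,w)\mapsto(1/z,\ w-2\log z)$.
\end{example}

\begin{example}\label{exell}
Let $\wp$ be the Weierstrass function of the lattice $\mathbb Z+i\mathbb Z$. Near $(z,u)=(0,i/4)$, consider the strictly pseudoconvex hypersurface
$$
\wp(\im u)=\wp(1/4)+|z|^2 .
$$
By the addition theorem and the identity $\wp(iu)=-\wp(u)$, it is real-algebraic in the coordinates $z$ and $w=\wp(u)$. It admits the real translations $u\mapsto u+t$.

Suppose that an immersion $\varphi$ into a projective space, algebraic in $(z,w)$, turned these translations into projective transformations. Then $t\mapsto\varphi(z,\wp(u+t))$ would be an orbit of a projective one-parameter group and would lie in an algebraic curve. Such an orbit is a copy of $\CC$ or $\CC^*$, parametrized by $t$ or by $e^{ct}$. So $\wp(u+t)$ would be an algebraic function of $t$ or of $e^{ct}$, which contradicts its double periodicity. Hence the automorphisms in Theorem \ref{alg}(i) cannot be made projective in general, and Theorem \ref{poly} does not extend to all real-algebraic manifolds.
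\end{example}

\end{document}
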